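\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\loc}{loc}

\title{Nonlocal gradients with rough kernels: a sharp Fundamental Theorem of Calculus and the full range of embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

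\begin{abstract}
We determine when a function can be recovered from its finite-horizon nonlocal gradient by convolution with a locally integrable kernel. The radial weight $\rho$ of the gradient is only assumed to be such that $|x|^{n-2}\rho(x)$ is radially decreasing near the origin, with a slightly stronger condition when $n=1$. Writing $M(r)$ for the mass of $\rho$ in the ball of radius $r$, we prove that this Fundamental Theorem of Calculus holds if and only if $\int_0^1 dr/M(r)<\infty$. We also characterize, for all $1\le p,q\le\infty$, the validity of the $L^p$--$L^q$ Poincar\'e--Sobolev inequality and the compactness of the corresponding embedding. No smoothness of $\rho$ and no comparison with fractional kernels are required. Counterexamples show that the exponent $n-2$ cannot be lowered. The proofs rest on the fact that the classical divergence of a monotone nonlocal gradient generates a L\'evy semigroup.
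\end{abstract}

\noindent{\bf 2020 MSC:} Primary: 26A33, 46E35. Secondary: 42B15, 42B25, 60G51, 74A70.

\section{Introduction}

A nonlocal gradient replaces the derivative of a function by a weighted mean of its difference quotients. Given a radial weight $\rho\ge0$ on $\Rn$, it is defined by
\begin{equation}\label{eq:D}
D_\rho u(x)=\int_{\Rn}\frac{u(x)-u(y)}{|x-y|}\,\frac{x-y}{|x-y|}\,\rho(x-y)\,dy .
\end{equation}
The weight $|x|^{1-n-s}$, with $0<s<1$, gives the Riesz fractional gradient studied by Shieh and Spector \cite{ShS}. In Continuum Mechanics, and particularly in Peridynamics \cite{Si}, particles interact only within a horizon $\delta$, so $\rho$ has bounded support. The basic question for such models is whether $D_\rho u$ determines and controls $u$ as the classical gradient does.

Bellido, Cueto and Mora-Corral \cite{BCM} answered it for $\rho=w_\delta|x|^{1-n-s}$, where $w_\delta$ is a smooth, radially decreasing cut-off that is constant near the origin. Their main theorem is the nonlocal Fundamental Theorem of Calculus
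\begin{equation}\label{eq:FTC}
u(x)=\int_{\Rn}V(x-y)\cdot D_\rho u(y)\,dy,\qquad u\in C_c^\infty(\Rn),\quad x\in\Rn,
\end{equation}
with $|V(x)|\le C|x|^{s-n}$ on bounded sets. From it they deduced Sobolev-type inequalities for $1<p<\infty$ and compact embeddings. See \cite{CKS} for further developments.

To our knowledge, the most general version of \eqref{eq:FTC} is due to Bellido, Mora-Corral and Sch\"onberger \cite{BMS}. Write $\rho(x)=\bar\rho(|x|)$ and $f(t)=t^{n-2}\bar\rho(t)$. For kernels bounded below near the origin, their hypotheses are:
\begin{enumerate}[(H1)]
\item $f$ is decreasing on $(0,\infty)$, and $f(t)\le\kappa f(t/2)$ near $0$ for some $\kappa<1$;
\item $f$ is smooth on $(0,\infty)$, and near $0$ one has $f\le -Ctf'$ and $|f^{(k)}|\le C_kt^{-k}f$ for all $k$;
\item $t^{n+\sigma-1}\bar\rho(t)$ is almost decreasing near $0$ for some $\sigma\in(0,1)$;
\item $t^{n+\gamma-1}\bar\rho(t)$ is almost increasing near $0$ for some $\gamma\in(0,1)$.
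\end{enumerate}
They prove \eqref{eq:FTC} for compactly supported kernels satisfying (H1)--(H4). They also prove the Poincar\'e inequality for $1<p<\infty$ under (H1), (H2) and $\liminf_{x\to0}|x|^{n-1}\rho(x)>0$, and compactness when this limit is infinite. For $p=2$ they dispense with (H2) and show that these size conditions are essentially optimal. Recent descriptions of the associated function spaces \cite{HKM,GS} are set in the same framework. It excludes the sharp cut-off $w_\delta=\chi_{B_\delta}$, and its version of \eqref{eq:FTC} excludes kernels whose order of differentiability is close to $0$ or to $1$ in a logarithmic sense.

In this paper we remove (H2), (H3) and (H4), and we obtain conditions that are necessary and sufficient. We assume only that $f$ is positive and decreasing \emph{near the origin}; the second half of (H1) is kept when $n=1$. Away from the origin, $\rho$ is any nonnegative, radial, integrable function with bounded support. The answers depend only on
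\[
M(r)=\int_{B_r}\rho(x)\,dx ,
\]
and are as follows.
\begin{itemize}
\item \emph{Fundamental Theorem of Calculus} (Theorem \ref{th:FTC}). Formula \eqref{eq:FTC} holds with some $V\in L^1_{\loc}$ if and only if
\begin{equation}\label{eq:Dini}
\int_0^1\frac{dr}{M(r)}<\infty .
\end{equation}
We also find the exact local integrability of $V$. When $f$ is decreasing on $(0,\infty)$, we prove a pointwise bound for $V$ that contains the one of \cite{BCM}.
\item \emph{Poincar\'e inequality} (Theorem \ref{th:Sob}). For $1<p<\infty$ it holds if and only if $\liminf_{r\to0}M(r)/r>0$, and the embedding is compact if and only if $M(r)/r\to\infty$. For $p=1$ and $p=\infty$, both properties are equivalent to \eqref{eq:Dini}.
\item \emph{Sobolev inequalities} (Theorem \ref{th:Sob}). We characterize boundedness and compactness from $L^p$ to $L^q$ for every pair $1\le p,q\le\infty$.
\item \emph{Optimality of the hypothesis} (Theorem \ref{th:sharp}). Condition \eqref{eq:Dini} implies \eqref{eq:FTC} with $V\in L^1_{\loc}$ for all kernels with $t^a\bar\rho(t)$ decreasing exactly when $a\ge n-2$ (for $n\ge2$) or $a>-1$ (for $n=1$). In particular, the criterion is false for arbitrary radial kernels.
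\end{itemize}
For instance, let $\rho=|x|^{1-n}\log^\alpha(1/|x|)$ near the origin. Then the Poincar\'e inequality for $1<p<\infty$ holds exactly when $\alpha\ge0$, while \eqref{eq:FTC} holds with $V\in L^1_{\loc}$ exactly when $\alpha>1$.

The proofs in \cite{BCM,BMS} estimate derivatives of the Fourier symbol of $D_\rho$. Such estimates are not available for rough kernels, and we use positivity instead. When $f$ is decreasing, $\diver D_\rho$ is the generator of a rotation-invariant L\'evy semigroup. (A different operator, the nonlocal divergence of $D_\rho$, is compared with L\'evy operators in \cite{BGR}.) Our key estimate says that this semigroup decays exponentially in $L^1$ on each dyadic frequency band, at the natural rate. Estimates of this kind are known for stable and stable-like semigroups \cite{Li,ZZ}. For $n\ge2$ we need no scaling assumption, because the curvature of spheres controls the long jumps. For $1<p<\infty$ we combine Stein's maximal theorem \cite{St} with the interpolation device of Duoandikoetxea and Rubio de Francia \cite{DR}.

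The paper is organized as follows. Section \ref{se:not} sets the notation and Section \ref{se:Levy} introduces the L\'evy measure. Section \ref{se:FTC} derives the Fundamental Theorem of Calculus from a dyadic construction, which is carried out in Section \ref{se:V}. Section \ref{se:Sob} treats the inequalities and compact embeddings, and Section \ref{se:sharp} gives the counterexamples. Two known estimates are proved in Appendix \ref{se:app}.

\section{Notation}\label{se:not}

\subsection{General notation}
Throughout, $n\ge1$ and $\Om\subset\Rn$ is open, bounded and nonempty. The ball of radius $r$ centred at the origin is $B_r$. The area of $\partial B_1$ is $\sigma_{n-1}$, and $\mu_r$ is the uniform probability measure on $\partial B_r$. We write $\|\cdot\|_p$ for the norm of $L^p(\Rn)$ and $p'$ for the conjugate exponent. Monotonicity is meant in the wide sense. The convolution of two vector fields uses the scalar product, as in \eqref{eq:FTC}.

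The symbols $\ls$ and $\approx$ denote inequalities up to positive constants. These may depend on $n$, $\rho$, $\Om$ and the exponents, but not on the functions being estimated or on scale parameters.

\subsection{Fourier transform and dyadic decomposition}
We set $\hat g(\xi)=\int g(x)e^{-2\pi ix\cdot\xi}dx$, denote the inverse transform by $\check g$, and call $\supp\hat g$ the \emph{spectrum} of $g$. The Schwartz space is $\Sc$. The norm $\|g\|_{\mathcal A}=\|\check g\|_1$ is submultiplicative and dominates $\|g\|_\infty$.

Let $A_j=\{2^{j-2}\le|\xi|\le2^{j+2}\}$. Fix a smooth, radially decreasing $\f$ equal to $1$ on $B_1$ and to $0$ outside $B_2$, and put $\beta=\f-\f(2\,\cdot)\ge0$. Fix a smooth radial $0\le\zeta\le1$ supported in $A_0$ and equal to $1$ on $\supp\beta$. We write $\f_j,\beta_j,\zeta_j$ for these functions evaluated at $2^{-j}\xi$. Thus $\f_N+\sum_{j>N}\beta_j=1$. The Littlewood--Paley, Fefferman--Stein, Bernstein and weak Young inequalities, and the usual interpolation theorems, are used in their standard forms \cite{Gr}.

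\section{The nonlocal gradient and its L\'evy measure}\label{se:Levy}

\begin{definition}
A \emph{kernel} is a nonzero, nonnegative, radial function $\rho\in L^1(\Rn)$ that vanishes outside some ball $B_\delta$. We write $\rho(x)=\bar\rho(|x|)$ and $f(t)=t^{n-2}\bar\rho(t)$.
\end{definition}

For $u\in\Sc$, polar coordinates and the divergence theorem turn \eqref{eq:D} into
\begin{equation}\label{eq:Q}
D_\rho u(x)=\int_0^\infty\frac{\bar\rho(t)}{t}\int_{B_t}\nabla u(x+y)\,dy\,dt=Q*\nabla u(x),\qquad Q(x)=\int_{|x|}^\infty\frac{\bar\rho(t)}t\,dt ;
\end{equation}
this identity is from \cite{BCM,BMS}. The function $Q$ is integrable and vanishes outside $B_\delta$. Hence $\hat Q$ is real, radial and analytic, $\hat Q(0)>0$, and
\begin{equation}\label{eq:m}
\widehat{D_\rho u}(\xi)=i\frac{\xi}{|\xi|}\,m(\xi)\,\hat u(\xi),\qquad m(\xi)=2\pi|\xi|\hat Q(\xi).
\end{equation}

In Sections \ref{se:Levy}--\ref{se:Sob}, unless otherwise stated, $\rho$ is a kernel satisfying:
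\begin{enumerate}
\item[(H)] $f$ is positive and decreasing on some interval $(0,\e)$. If $n=1$, there is in addition $\kappa<1$ such that $f(t)\le\kappa f(t/2)$ on $(0,\e)$.
\end{enumerate}
This holds if $t^a\bar\rho(t)$ is positive and decreasing near $0$ for some $a\ge n-2$ when $n\ge2$, or for some $a>-1$ when $n=1$. We call $\rho$ \emph{globally monotone} if, moreover, $f$ is decreasing on $(0,\infty)$.

We introduce a model for $|V|$ and its dyadic version:
\[
v_\rho(x)=\frac1{|x|^{n-1}M(|x|)},\qquad \omega_j=\frac{2^{-j}}{M(2^{-j})}\quad(j\ge0).
\]
On $(0,\e)$ the function $M(r)$ increases, while $M(r)/r^2=\sigma_{n-1}\int_0^1tf(rt)\,dt$ decreases. So $\omega_{j+1}\approx\omega_j$ and, for $1\le q<\infty$,
\begin{equation}\label{eq:vq}
v_\rho\in L^q(B_1)\iff \big(2^{jn/q'}\omega_j\big)_{j\ge0}\in\ell^q .
\end{equation}
For $q=1$ this is \eqref{eq:Dini}. For every $q$ it implies that $(\omega_j)$ is bounded.

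Set $\rho_0=\rho$ if $\rho$ is globally monotone, and $\rho_0=\rho\chi_{B_\e}$ otherwise. Let $Q_0$ and $f_0$ be the functions associated with $\rho_0$. Then
\begin{equation}\label{eq:Z}
D_\rho u=D_{\rho_0}u+Z*u,\qquad Z=\nabla(Q-Q_0)=-\frac{x}{|x|^2}(\rho-\rho_0)\in L^1(\Rn,\Rn).
\end{equation}
The operator $L=-\diver D_{\rho_0}$ has symbol $\psi=4\pi^2|\xi|^2\hat Q_0$. The next lemma shows that $\psi$ is a L\'evy exponent.

\begin{lem}\label{le:Levy}
There is a rotation-invariant positive measure $\nu$ on $\Rn\setminus\{0\}$ such that, for $u\in\Sc$,
\begin{gather}
Lu(x)=\frac12\int\big(2u(x)-u(x+y)-u(x-y)\big)\,d\nu(y),\label{eq:L}\\
h(r):=\int\min\{1,|y|^2/r^2\}\,d\nu(y)=\frac2{r^2}\int_{B_r}\rho_0\,dx,\qquad r>0.\label{eq:h}
\end{gather}
Moreover, $\psi(\xi)\approx h(1/|\xi|)$ for large $|\xi|$. If $n=1$, then
\begin{equation}\label{eq:1D}
h(r)\le C_\kappa\,r^{-2}\int_{|y|\le r}|y|^2\,d\nu(y),\qquad 0<r<\e .
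\end{equation}
\end{lem}
\begin{proof}
Since $f_0$ is decreasing and vanishes for large $t$, there is a positive measure $\lambda$ on $(0,\infty)$ with $\sigma_{n-1}f_0(t)=\lambda((t,\infty))$ for a.e.\ $t$. Put $\nu=\int\mu_t\,d\lambda(t)$. We have $\int_{B_t}\Delta u(x+y)\,dy=\sigma_{n-1}t^{n-1}\partial_t(\mu_t*u)(x)$, so \eqref{eq:Q} gives
\[
\diver D_{\rho_0}u=\int_0^\infty\lambda((t,\infty))\,\partial_t(\mu_t*u)\,dt=\int(\mu_t*u-u)\,d\lambda(t).
\]
Fubini's theorem applies because $\partial_t(\mu_t*u)=O(t)$ and $\int tf_0(t)\,dt<\infty$. This proves \eqref{eq:L}. Formula \eqref{eq:h} follows from $r^2h(r)=\int_0^r2t\,\nu(\{|y|>t\})\,dt$.

By \eqref{eq:L}, $\psi(\xi)=\int(1-\cos2\pi\xi\cdot y)\,d\nu(y)\ls h(1/|\xi|)$. If $n\ge2$, then $1-\hat\mu_t(\xi)\approx\min\{1,t^2|\xi|^2\}$, which gives the reverse inequality. If $n=1$ and $r<\e$, then (H) yields
\[
\nu(\{|y|>r\})\le\frac{\kappa}{1-\kappa}\,\nu(\{r/2<|y|\le r\}),
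\]
and \eqref{eq:1D} follows. Taking $r=1/(2|\xi|)$, we obtain $\psi(\xi)\gtrsim|\xi|^2\int_{|y|\le r}|y|^2d\nu\gtrsim h(1/|\xi|)$.
\end{proof}

Note that $h$ is decreasing and $r^2h(r)$ is increasing. We may therefore fix $j_0\ge1$ with $2^{-j_0}<\e$ such that
\begin{equation}\label{eq:hj}
h_j:=h(2^{-j})=2^{j+1}/\omega_j\quad\text{and}\quad\psi\approx h_j\ \text{ on }A_j,\qquad j\ge j_0 .
\end{equation}
By the L\'evy--Khintchine theorem \cite[Th.\ 8.1]{Sa}, there is a convolution semigroup of symmetric probability measures $P_t$ with $\hat P_t=e^{-t\psi}$.

\section{Nonlocal Fundamental Theorem of Calculus}\label{se:FTC}

We invert $D_\rho$ one frequency band at a time. The following proposition is proved in Section \ref{se:V}.

\begin{prop}\label{pr:blocks}
Suppose that $(\omega_j)$ is bounded. Then there are $J\ge j_0$, a field $W\in C^\infty(\Rn,\Rn)$, and gradients $V_j$ of radial Schwartz functions, $j>J$, with the following properties.
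\begin{enumerate}[a)]
\item $m$ is positive and $m\approx1/\omega_j$ on $\supp\beta_j$.
\item $\check\f_J*u=W*D_\rho u$ and $\check\beta_j*u=V_j*D_\rho u$ for all $u\in C_c^\infty(\Rn)$.
\item The spectrum of $V_j$ lies in $\supp\beta_j$, and $\|V_j\|_1\ls\omega_j$. Consequently, $\|V_j\|_\infty\ls2^{jn}\omega_j$ and $\|\nabla V_j\|_\infty\ls2^{j(n+1)}\omega_j$.
\item If $\rho$ is globally monotone, then $|V_j(x)|\ls|x|^{-n-1}M(|x|)\,\omega_j^2$ for $|x|\ge2^{-j}$.
\end{enumerate}
\end{prop}

We can now state the main result.

\begin{teo}\label{th:FTC}
Let $\rho$ be a kernel satisfying {\rm(H)}.
\begin{enumerate}[a)]
\item Let $1\le q<\infty$. There is $V\in L^q_{\loc}(\Rn,\Rn)$ satisfying \eqref{eq:FTC} if and only if $v_\rho\in L^q(B_1)$. In particular, \eqref{eq:FTC} holds with a locally integrable $V$ if and only if \eqref{eq:Dini} holds.
\item If \eqref{eq:Dini} holds and $\rho$ is globally monotone, then $V$ can be chosen continuous in $\Rn\setminus\{0\}$ and such that
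\begin{equation}\label{eq:point}
|V(x)|\le C\,\frac{M(|x|)}{|x|^{n+1}}\int_0^{|x|}\frac{r\,dr}{M(r)^2},\qquad0<|x|\le1 .
\end{equation}
\end{enumerate}
\end{teo}
\begin{proof}
a) Let $v_\rho\in L^q(B_1)$. By \eqref{eq:vq}, Proposition \ref{pr:blocks} applies. By Lemma \ref{le:lac}, the series $\sum V_j$ converges in $L^q(\Rn)$, and
\begin{equation}\label{eq:tailV}
\Big\|\sum_{j>N}V_j\Big\|_q^q\ls\sum_{j>N}\big(2^{jn/q'}\omega_j\big)^q,\qquad N\ge J.
\end{equation}
Put $V=W+\sum_{j>J}V_j$. For $u\in C_c^\infty(\Rn)$ we have $D_\rho u\in C_c^\infty(\Rn,\Rn)$. Summing the identities of Proposition \ref{pr:blocks}\,b) gives \eqref{eq:FTC}.

Conversely, suppose that \eqref{eq:FTC} holds with $V\in L^q_{\loc}$. For $u\in C_c^\infty(\Om)$, the field $D_\rho u$ is supported in the bounded set $\Om+B_\delta$, so $\|u\|_\infty\ls\|D_\rho u\|_{q'}$. By Theorem \ref{th:Sob}\,a), whose proof does not use the present implication, $v_\rho\in L^q(B_1)$.

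b) Let $R=|x|\le1$. Since $\sum\omega_j^2<\infty$, Proposition \ref{pr:blocks}\,d) shows that $\sum V_j$ converges locally uniformly away from the origin, and that
\[
\sum_{2^{-j}\le R}|V_j(x)|\ls\frac{M(R)}{R^{n+1}}\sum_{2^{-j}\le R}\omega_j^2\ls\frac{M(R)}{R^{n+1}}\int_0^R\frac{r\,dr}{M(r)^2}.
\]
If $2^{-j}>R$, then $V_j(0)=0$ gives $|V_j(x)|\ls R\,2^{j(n+1)}\omega_j\le R\,2^{jn}/M(R)$. The sum of these terms is $\ls v_\rho(x)$, and so is $|W(x)|$. Finally, since $M$ is increasing, the right-hand side of \eqref{eq:point} is at least $Cv_\rho(x)/2$.
\end{proof}

\begin{rem}
Let $\rho=w|x|^{1-n-s}$, where $w\ge0$ is radial, measurable, bounded, compactly supported, and equal to a positive constant near $0$. Then \eqref{eq:FTC} holds. If $w$ is radially decreasing, for instance $w=\chi_{B_\delta}$, then \eqref{eq:point} reads $|V(x)|\ls|x|^{s-n}$.

More generally, for a globally monotone kernel satisfying (H3), the function $r^{\sigma-1}M(r)$ is almost decreasing near $0$. There \eqref{eq:point} gives $|V|\ls v_\rho\ls|x|^{1-2n}/\rho$, without (H2) or (H4). Unlike \cite{BCM,BMS}, which treat smooth kernels, we do not assert that $V$ is smooth away from the origin.
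\end{rem}

\section{Existence of $V$}\label{se:V}

\subsection{Decay of the semigroup on a frequency band}

\begin{lem}\label{le:decay}
There are $C,c>0$ such that, for all $j\ge j_0$, $t\ge0$ and $g\in L^1(\Rn)$ with spectrum in $A_j$,
\[
\|P_t*g\|_1\le Ce^{-cth_j}\|g\|_1 .
\]
\end{lem}
\begin{proof}
All constants in this proof depend only on $n$ and, if $n=1$, on $\kappa$. After replacing $\nu$ by its image under $y\mapsto2^jy$, we may take $j=0$; when $n=1$, inequality \eqref{eq:1D} then holds for $r\le1$. Fix $\tilde\zeta\in C_c^\infty(\{1/8<|\xi|<8\})$ equal to $1$ on $A_0$.

For a number $K>0$ chosen below, split $\nu=\nu'+\nu''$, where $\nu'$ is the restriction of $\nu$ to $\{|y|\le K\}$. Accordingly, $\psi=\psi'+\psi''$ and $P_t=P_t'*P_t''$. Put
\[
\Gamma=\int|y|^2\,d\nu',\qquad\Lambda=\nu''(\Rn).
\]

\emph{Step 1: long jumps, $n\ge2$.} Choose $\eta\in C_c^\infty(B_1)$ with $\hat\eta\ne0$ on $\overline B_8$. Let $\Phi=\Delta^n\eta$, and define $\Theta\in\Sc$ by $\hat\Theta=\tilde\zeta/\hat\Phi$, so that $g=\Phi*\Theta*g$.

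For $t_1\ge t_2\ge t_3\ge1$, consider $F=\mu_{t_1}*\mu_{t_2}*\mu_{t_3}*\Phi$. It is supported in the shell $\{\,||x|-t_1|\le3t_2\}$, whose measure is $\ls t_1^{n-1}t_2$. We have $|\hat\mu_t(\xi)|\ls(t|\xi|)^{-(n-1)/2}$, and $|\xi|^{-3(n-1)/2}\hat\Phi\in L^2$. The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\|F\|_1\ls(t_1^{n-1}t_2)^{1/2}(t_1t_2t_3)^{-(n-1)/2}=t_2^{1-n/2}\,t_3^{-(n-1)/2}\le t_3^{-1/2}.
\]
We can thus fix $K=K(n)\ge1$ such that $\|\mu_{t_1}*\mu_{t_2}*\mu_{t_3}*g\|_1\le\frac18\|g\|_1$ whenever $t_1,t_2,t_3\ge K$.

Suppose $\Lambda>0$. The probability measure $\varpi=\nu''/\Lambda$ is an average of measures $\mu_t$ with $t>K$. Convolution does not enlarge the spectrum, so iteration gives $\|\varpi^{*l}*g\|_1\le4\cdot2^{-l}\|g\|_1$ for all $l\ge0$. Since $P_t''=e^{-t\Lambda}\sum_{l\ge0}(t\Lambda)^l\varpi^{*l}/l!$, we obtain
\begin{equation}\label{eq:long}
\|P_t''*g\|_1\le4e^{-t\Lambda/2}\|g\|_1 .
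\end{equation}
This is also true if $\Lambda=0$.

\emph{Step 2: short jumps.} Take $K$ from Step 1 if $n\ge2$, and $K=1/16$ if $n=1$. On $\supp\tilde\zeta$ we have $\psi'\gtrsim\Gamma$. For $n\ge2$ this follows from $1-\hat\mu_t(\xi)\approx\min\{1,t^2|\xi|^2\}$, and for $n=1$ from $|2\pi\xi y|\le\pi$. Differentiating under the integral sign, we also have $|\partial^\alpha\psi'|\le C_\alpha\Gamma$ there. Hence
\[
\|\tilde\zeta e^{-t\psi'}\|_{\mathcal A}\ls\max_{|\alpha|\le n+1}\|\partial^\alpha(\tilde\zeta e^{-t\psi'})\|_\infty\ls(1+t\Gamma)^{n+1}e^{-2ct\Gamma}\ls e^{-ct\Gamma},
\]
and therefore
\begin{equation}\label{eq:short}
\|P_t'*g\|_1\ls e^{-ct\Gamma}\|g\|_1 .
\end{equation}

If $n\ge2$, then $h(1)\le\Gamma+\Lambda$, and we combine \eqref{eq:long} with \eqref{eq:short}. If $n=1$, then $h(1)\le h(K)\ls\Gamma$ by \eqref{eq:1D}, and \eqref{eq:short} suffices because $P''_t$ is a probability measure.
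\end{proof}

\subsection{Construction of the kernels}

\begin{proof}[Proof of Proposition \ref{pr:blocks}]
\emph{High frequencies.} For $j\ge j_0$ put $U_j=-\int_0^\infty P_t*\nabla\check\zeta_j\,dt$. By Lemma \ref{le:decay} and \eqref{eq:hj},
\[
\hat U_j=\frac{-2\pi i\xi\,\zeta_j}{\psi},\qquad\|U_j\|_1\ls\frac{2^j}{h_j}\approx\omega_j .
\]
Let $e_j=\zeta_j\hat Z\cdot\hat U_j$. By \eqref{eq:Z}, $\hat Q=(1+e_j)\hat Q_0$ on $\supp\beta_j$. Moreover,
\[
\|e_j\|_{\mathcal A}\ls\omega_j\|\check\zeta_j*Z\|_1\to0\quad\text{as }j\to\infty,
\]
because $(\omega_j)$ is bounded, $Z\in L^1$ and $\int\check\zeta=0$. Choose $J\ge j_0$ with $\|e_j\|_{\mathcal A}\le1/2$ for $j>J$. Then a) follows from \eqref{eq:hj}. Define
\[
\hat V_j=\frac{-i\xi\,\beta_j}{2\pi|\xi|^2\hat Q}=\beta_j\hat U_j\sum_{l\ge0}(-e_j)^l .
\]
The first expression shows that $V_j$ is the gradient of a radial Schwartz function and that $V_j*D_\rho u=\check\beta_j*u$. The second gives $\|V_j\|_1\ls\omega_j$. The other bounds in c) are Bernstein's inequalities.

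\emph{Low frequencies.} As $\hat Q$ is radial and analytic and $\hat Q(0)>0$, its zeros in $\supp\f_J$ form finitely many spheres $|\xi|=r_i>0$, of finite orders $l_i$. Define a compactly supported distribution $T$ as follows. Away from these spheres, $T=\f_J/\hat Q$. Near the $i$-th sphere, $T$ is the Hadamard finite part of $(|\xi|-r_i)^{-l_i}$ multiplied by the smooth function $\f_J(|\xi|-r_i)^{l_i}/\hat Q$. Then $\hat QT=\f_J$, and $T$ is smooth near the origin.

Set $\hat W=-i\xi\,T/(2\pi|\xi|^2)$, with a principal value at the origin if $n=1$. This distribution has compact support, so $W$ is smooth. Also $2\pi i\xi\hat Q\cdot\hat W=\f_J$, which completes b). We may replace $W$ by its real part.

\emph{Proof of d).} Now $\rho=\rho_0$. We first recall Pruitt's estimate \cite{Pr},
\begin{equation}\label{eq:Pruitt}
P_t(\{|y|>R\})\le t\,h(R).
\end{equation}
To see it, split $\nu$ at radius $R$. The long-jump factor of $P_t$ gives mass at most $t\,\nu(\{|y|>R\})$ to $\Rn\setminus\{0\}$. The short-jump factor has second moment $t\int_{|y|\le R}|y|^2d\nu$, and Chebyshev's inequality applies to it.

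Define $g_j$ by $\hat g_j=4\pi^2|2^{-j}\xi|^2\beta_j$. Taking Fourier transforms, we check that
\[
\diver V_j=2\cdot4^j\int_0^\infty(P_t*g_j)*(P_t*\check\zeta_j)\,dt .
\]
Let $R\ge2^{-j}$, and let $z$ be either $g_j$ or $\check\zeta_j$. Both are $L^1$-normalized dilates of fixed Schwartz functions. Lemma \ref{le:decay} gives $\|P_t*z\|_1\ls e^{-cth_j}$. By \eqref{eq:Pruitt} and the monotonicity of $r^2h(r)$,
\[
\int_{|x|>R/2}|P_t*z|\,dx\ls t\,h(R/4)+(2^jR)^{-2}\ls h(R)\,(t+1/h_j).
\]
If a sum of two points lies outside $B_R$, then one of them lies outside $B_{R/2}$. Thus
\[
\int_{|x|>R}|\diver V_j|\,dx\ls4^jh(R)\int_0^\infty e^{-cth_j}(t+1/h_j)\,dt\approx h(R)\,\omega_j^2 .
\]
Since $V_j$ is the gradient of a radial Schwartz function, the divergence theorem gives $\sigma_{n-1}R^{n-1}|V_j(x)|=|\int_{|y|>R}\diver V_j\,dy|$ for $|x|=R$. Now d) follows from \eqref{eq:h}.
\end{proof}

\section{Poincar\'e--Sobolev inequalities and compact embeddings}\label{se:Sob}

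Given $1\le p,q\le\infty$, we study the inequality
\begin{equation}\label{eq:S}
\|u\|_q\le C\|D_\rho u\|_p,\qquad u\in C_c^\infty(\Om).
\end{equation}
We say that \eqref{eq:S} is \emph{compact} if $\{u\in C_c^\infty(\Om):\|D_\rho u\|_p\le1\}$ is relatively compact in $L^q(\Om)$.

\begin{teo}\label{th:Sob}
Let $\rho$ be a kernel satisfying {\rm(H)}, let $1\le p,q\le\infty$, and put $\theta=n\max\{0,\frac1p-\frac1q\}$.
\begin{enumerate}[a)]
\item Let $q=\infty$. Then \eqref{eq:S} holds if and only if $v_\rho\in L^{p'}(B_1)$, and in that case it is compact.
\item Let $p=1$ and $q<\infty$, with $q=1$ or $n=1$. Then \eqref{eq:S} holds if and only if $v_\rho\in L^q(B_1)$, and in that case it is compact.
\item In all other cases, \eqref{eq:S} holds if and only if $\liminf_{r\to0}r^{\theta-1}M(r)>0$. It is compact if and only if $\lim_{r\to0}r^{\theta-1}M(r)=\infty$.
\end{enumerate}
\end{teo}

For example, if $n\ge2$ and $0<s<1$, then $\|u\|_{n/(n-s)}\ls\|D_\rho u\|_1$ holds exactly when $M(r)\gtrsim r^{1-s}$ near $0$. For the Riesz gradient this endpoint inequality is due to Schikorra, Spector and Van Schaftingen \cite{SSV}.

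\begin{rem}
The conditions do not depend on $\Om$, and $D_\rho$ commutes with mollification. Hence the inequalities, the compactness, and \eqref{eq:FTC} (for a.e.\ $x$) extend to all $u\in L^p(\Rn)$ that vanish outside $\Om$ and satisfy $\nabla(Q*u)\in L^p$. This is the space $H_0^{\rho,p}(\Om)$ of \cite{BMS}.
\end{rem}

\subsection{A Littlewood--Paley description}

The case $1<p=q<\infty$ needs a square function estimate. For smooth kernels, related descriptions were obtained in \cite{HKM,GS} from Mikhlin-type bounds on the symbol.

\begin{prop}\label{pr:LP}
For $1<p<\infty$ and $u\in\Sc$,
\begin{equation}\label{eq:LP}
\big\|(\check\beta_j*D_{\rho_0}u)_{j\ge j_0}\big\|_{L^p(\ell^2)}\approx\big\|(\omega_j^{-1}\check\beta_j*u)_{j\ge j_0}\big\|_{L^p(\ell^2)} .
\end{equation}
Consequently, $\|u\|_p+\|D_\rho u\|_p\approx\|u\|_p+\|(\omega_j^{-1}\check\beta_j*u)_{j\ge1}\|_{L^p(\ell^2)}$.
\end{prop}
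\begin{proof}
Stein's maximal theorem \cite[Ch.\ III, \S3]{St} applies to every strongly continuous semigroup on $L^2$ of self-adjoint, positive operators that preserve constants and are contractions on all $L^p$. It states that the supremum over $t>0$ is bounded on $L^p$ for $1<p\le\infty$. In particular, it applies to convolution with $P_t$.

Let $t_j\ge0$ be arbitrary. For $w\ge0$, Jensen's inequality and the symmetry of $P_t$ give
\[
\int\sum_j|P_{t_j}*g_j|^2\,w\,dx\le\int\sum_j|g_j|^2\,\sup_i(P_{t_i}*w)\,dx .
\]
Hence $(g_j)\mapsto(P_{t_j}*g_j)$ is bounded on $L^{p_1}(\ell^2)$ for $2\le p_1<\infty$, uniformly in $(t_j)$. By duality, the same holds for $1<p_1<2$. The map $(g_j)\mapsto(\check\zeta_j*g_j)$ is bounded on these spaces by the Fefferman--Stein inequality.

Consider the diagonal operators $\mathcal T_t$ and $\mathcal U_l$ on sequences $(g_j)_{j\ge j_0}$ with symbols
\[
\zeta_j\,e^{-t\psi/h_j}\qquad\text{and}\qquad\zeta_j\,(1-e^{-\tau\psi/h_j})^l,
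\]
where $\tau>0$. On $L^{p_1}(\ell^2)$ their norms are at most $C_{p_1}$ and $C_{p_1}2^l$, respectively. On $L^2(\ell^2)$, by \eqref{eq:hj}, they are at most $e^{-ct}$ and $(C\tau)^l$. If $p\ne2$, choose $p_1$ so that $p$ lies strictly between $2$ and $p_1$, and interpolate. For $\tau$ small enough, both
\[
\int_0^\infty\mathcal T_t\,dt\qquad\text{and}\qquad\frac1\tau\sum_{l\ge1}\frac{\mathcal U_l}{l}
\]
are then bounded on $L^p(\ell^2)$. Their symbols are $\zeta_jh_j/\psi$ and $\zeta_j\psi/h_j$. By \eqref{eq:hj}, it follows that
\[
\|(2^{-j}\check\beta_j*Lu)_{j\ge j_0}\|_{L^p(\ell^2)}\approx\|(\omega_j^{-1}\check\beta_j*u)_{j\ge j_0}\|_{L^p(\ell^2)} .
\]
Each of $2^{-j}\check\beta_j*Lu$ and $\check\beta_j*D_{\rho_0}u$ is obtained from the other by convolution with an $L^1$-normalized dilate of a fixed Schwartz field. So the Fefferman--Stein inequality gives \eqref{eq:LP}. The last assertion follows from \eqref{eq:Z} and the Littlewood--Paley theorem, since the low frequencies are controlled by $\|u\|_p$.
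\end{proof}

In particular, if $M(r)\gtrsim r^{1-s}$ near $0$ and $1<p<\infty$, then Proposition \ref{pr:LP} and Theorem \ref{th:Sob} give $\|u\|_{H^{s,p}(\Rn)}\ls\|D_\rho u\|_p$ on $C_c^\infty(\Om)$. The Morrey, Trudinger and Hardy inequalities for the Bessel space $H^{s,p}$ \cite{ShS} therefore hold for all these kernels.

\subsection{Sufficiency}

\begin{proof}[Proof of the sufficiency in Theorem \ref{th:Sob}]
Each of the conditions implies that $(\omega_j)$ is bounded, so Proposition \ref{pr:blocks} applies. If $q<p$, choose $p_1\in(q,p)$. As $u$ and $D_\rho u$ are supported in a fixed bounded set, H\"older's inequality reduces this case to the pair $(p_1,p_1)$. We assume from now on that $p\le q$.

For $u\in C_c^\infty(\Om)$ and $N>J$, write $u=\check\f_N*u+u^N$. The first term is the convolution of $D_\rho u$ with the smooth field $W+\sum_{J<j\le N}V_j$. Its $C^1$ norm on a ball containing $\Om$ is therefore at most $C_N\|D_\rho u\|_p$. By the Ascoli--Arzel\`a theorem, it suffices to prove, for large $N$, that
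\begin{equation}\label{eq:tail}
\|u^N\|_q\ls\e_N\|D_\rho u\|_p,\qquad u^N=\sum_{j>N}V_j*D_\rho u,
\end{equation}
with $\e_N<\infty$, and with $\e_N\to0$ whenever compactness is claimed.

In a) with $p=1$ the condition never holds, since $v_\rho$ is unbounded. In the rest of a), and in b), estimate \eqref{eq:tail} follows from \eqref{eq:tailV} and Young's inequality. In c) we take $\e_N=\sup_{j\ge N}2^{j\theta}\omega_j$ and distinguish three cases.

\emph{Case 1: $1<p=q<\infty$.} The Fourier transform of $u^N$ vanishes on $B_{2^N}$. By \eqref{eq:LP}, the Littlewood--Paley theorem and \eqref{eq:Z},
\[
\|u^N\|_p\ls\e_N\|D_{\rho_0}u^N\|_p\ls\e_N\big(\|D_\rho u\|_p+\|Z-\check\f_{N-1}*Z\|_1\|u^N\|_p\big).
\]
For large $N$ the last term is absorbed into the left-hand side.

\emph{Case 2: $1<p<q<\infty$.} Here $0<\theta<n$. For every integer $l$, Proposition \ref{pr:blocks}\,c) gives
\[
\Big\|\sum_{N<j\le l}V_j\Big\|_\infty\ls\e_N2^{l(n-\theta)},\qquad\Big\|\sum_{j>\max\{l,N\}}V_j\Big\|_1\ls\e_N2^{-l\theta}.
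\]
So the set where $|\sum_{j>N}V_j|>C\e_N2^{l(n-\theta)}$ has measure $\ls2^{-ln}$. Thus $\sum_{j>N}V_j$ has norm $\ls\e_N$ in $L^{n/(n-\theta),\infty}$, and the weak Young inequality gives \eqref{eq:tail}.

\emph{Case 3: $1=p<q<\infty$ and $n\ge2$.} Here $\theta=n/q'$. Let $w=Q*u\in C_c^\infty(\Rn)$, so that $\nabla w=D_\rho u$. Since $V_j=V_j*\check\zeta_j$, Lemma \ref{le:Kol} gives
\[
\|u^N\|_q\ls\sum_{j>N}\omega_j\|\check\zeta_j*\nabla w\|_q\le\e_N\sum_j2^{-jn/q'}\|\check\zeta_j*\nabla w\|_q\ls\e_N\|D_\rho u\|_1 .\qedhere
\]
\end{proof}

\subsection{Necessity}

The first lemma tests \eqref{eq:S} at a single scale.

\begin{lem}\label{le:single}
Let $1\le p,q\le\infty$. If \eqref{eq:S} holds, then $\liminf_{r\to0}r^{\theta-1}M(r)>0$. If it is compact, then $r^{\theta-1}M(r)\to\infty$.
\end{lem}
\begin{proof}
After a translation, $\Om$ contains a ball $B$ centred at $0$. Fix a nonzero $\eta\in C_c^\infty(B)$. For small $r$, define $g_r$ and numbers $N_a$, $a\in\{p,q\}$, by
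\[
g_r=r^2\eta(x/r),\ \ N_a=r^{n/a}\quad\text{if }p\le q;\qquad g_r=r^2\eta(x)\cos(x_1/r),\ \ N_a=1\quad\text{if }q<p.
\]
In both cases $N_p/N_q=r^\theta$. Also $\|\Delta g_r\|_q\approx N_q$, and $\|\nabla^ig_r\|_a\ls r^{2-i}N_a$ for $0\le i\le3$.

We have $D_{\rho_0}\Delta g_r=-L\nabla g_r$. Hence \eqref{eq:L} and \eqref{eq:h} give
\[
\|D_{\rho_0}\Delta g_r\|_p\ls h(r)\big(\|\nabla g_r\|_p+r^2\|\nabla^3g_r\|_p\big)\ls\frac{M(r)}rN_p .
\]
Approximating $Z$ in $L^1$ by smooth compactly supported fields and integrating by parts, we get $\|Z*\Delta g_r\|_p=o(N_p)$. So $u_r=\Delta g_r/N_q$ satisfies
\[
\|u_r\|_q\approx1,\qquad\|D_\rho u_r\|_p\ls r^{\theta-1}M(r)+o(1).
\]
This proves the first claim. Since $u_r\to0$ in the sense of distributions, no sequence $u_{r_k}$ with $r_k\to0$ converges in $L^q$. Compactness therefore forces $\|D_\rho u_r\|_p\to\infty$, which proves the second claim.
\end{proof}

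To test several scales at once, we pass from $\Om$ to the whole space. The next lemma does not use (H).

\begin{lem}\label{le:global}
Let $\rho$ be any kernel and $1\le p\le q\le\infty$. If \eqref{eq:S} holds, then there is $R>0$ such that $\|u\|_q\ls\|D_\rho u\|_p$ for all $u\in\Sc$ with $\hat u=0$ on $B_R$.
\end{lem}
\begin{proof}
Choose $\chi\in C_c^\infty(\Om)$ whose translates $\chi_z$ along some lattice form a partition of unity. Let $B$ be a ball containing $\Om+B_\delta$. We have
\[
D_\rho(\chi u)(x)-\chi(x)D_\rho u(x)=\int\frac{\chi(x)-\chi(y)}{|x-y|}\frac{x-y}{|x-y|}\rho(x-y)\,u(y)\,dy,
\]
and the integrand vanishes unless $x,y\in B$.

Let $u=\diver F$ with $F=\nabla\Delta^{-1}u$. Given $\tau>0$, write $\rho=\rho'+\rho''$ with $\|\rho'\|_1\le\tau$ and $\rho''\in C_c^\infty(B_\delta\setminus\{0\})$. We apply Young's inequality to the term with $\rho'$ and integrate by parts in the term with $\rho''$. Together with \eqref{eq:S}, this gives
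\[
\|\chi u\|_q\le C\|D_\rho u\|_{L^p(B)}+C\tau\|u\|_{L^p(B)}+C_\tau\|F\|_{L^p(B)},
\]
with $C$ independent of $\tau$. The same holds for every $\chi_z$, with $B+z$ in place of $B$. Since $p\le q$ and the translates have bounded overlap,
\[
\|u\|_p+\|u\|_q\ls\big\|(\|\chi_zu\|_q)_z\big\|_{\ell^p}\ls\|D_\rho u\|_p+\tau\|u\|_p+C_\tau\|F\|_p .
\]
Summing Bernstein's inequalities over the dyadic bands gives $\|F\|_p\ls R^{-1}\|u\|_p$. We conclude by choosing first $\tau$ small and then $R$ large.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{th:Sob}]
Lemma \ref{le:single} proves c). It also rules out $(p,q)=(1,\infty)$, for which $\theta=n$. In the remaining cases it shows that $(\omega_j)$ is bounded, so Proposition \ref{pr:blocks}\,a) is available.

Fix $N>J$ with $2^{N-1}>R$, where $R$ is given by Lemma \ref{le:global}. Below, sums run over $N\le j\le N'$, where $N'$ and the numbers $c_j\ge0$ are arbitrary. In dimension $d\in\{1,n\}$, define $\Psi$ by $\hat\Psi=i\beta\,\xi/|\xi|$. It is a real, odd Schwartz function, and
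\begin{equation}\label{eq:Psi}
\Big\|\sum c_j\Psi(2^j\cdot)\Big\|_{L^a(\R^d)}\ls\|(2^{-jd/a}c_j)\|_{\ell^a},\qquad1\le a\le\infty .
\end{equation}
For $a<\infty$ this is Lemma \ref{le:lac}. For $a=\infty$ it follows from $|\Psi(x)|\ls\min\{|x|,|x|^{-1}\}$.

a) Define $u\in\Sc$ by $\hat u=\sum c_j2^{-jn}\beta_j/m$. Then $D_\rho u=\sum c_j\Psi(2^j\cdot)$ by \eqref{eq:m}, and $u(0)=\int\hat u\approx\sum c_j\omega_j$. Lemma \ref{le:global} and \eqref{eq:Psi} give
\[
\sum c_j\omega_j\ls\|(2^{-jn/p}c_j)\|_{\ell^p}.
\]
By duality, $(2^{jn/p}\omega_j)\in\ell^{p'}$. By \eqref{eq:vq}, $v_\rho\in L^{p'}(B_1)$.

b) Let $Q^1(x_1)=\int Q(x_1,x')\,dx'$, with $Q^1=Q$ if $n=1$. We claim that
\begin{equation}\label{eq:red}
\|g\|_{L^q(\R)}\ls\|Q^1*g'\|_{L^1(\R)}
\end{equation}
for all $g\in\Sc(\R)$ with $\hat g=0$ on $(-R,R)$. If $n=1$, this is Lemma \ref{le:global}. If $n\ge2$, then $q=1$, and we apply that lemma to $u(x)=g(x_1)b(\tau x')$, with a fixed nonzero $b\in\Sc(\R^{n-1})$. Since $Q$ has compact support,
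\[
\tau^{n-1}\big\|Q*\nabla u-e_1\,(Q^1*g')(x_1)\,b(\tau x')\big\|_1=O(\tau),
\]
where $e_1$ is the first coordinate vector. Letting $\tau\to0$ proves \eqref{eq:red}.

We now restrict the radial functions $\f_j,\beta_j,\hat Q,m$ to the $\xi_1$-axis; the restriction of $\hat Q$ is the Fourier transform of $Q^1$. Define $g$ by $\hat g=\sum\beta_j/(2\pi i\xi\hat Q)$. Then $Q^1*g'=\check\f_{N'}-\check\f_{N-1}$, so $\|g\|_{L^q(\R)}\ls1$ by \eqref{eq:red}. Let $G=\sum c_j\Psi(2^j\cdot)$, with $d=1$. Parseval's identity gives
\[
\Big|\int_\R gG\,dx\Big|=\int_\R\frac{\big(\sum\beta_j\big)\big(\sum c_j2^{-j}\beta_j\big)}{m}\,d\xi\gtrsim\sum c_j\omega_j .
\]
By \eqref{eq:Psi} with $a=q'$ and duality, $(2^{j/q'}\omega_j)\in\ell^q$. As $q=1$ or $n=1$, this is condition \eqref{eq:vq}.
\end{proof}

\section{Optimality of the monotonicity hypothesis}\label{se:sharp}

It is natural to ask whether (H) can be dropped, or at least weakened by lowering the exponent. The answer is negative.

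\begin{teo}\label{th:sharp}
Let $a<n-2$ if $n\ge2$, and $a\le-1$ if $n=1$. There is a kernel $\rho$ such that $t^a\bar\rho(t)$ is decreasing on $(0,\infty)$ and \eqref{eq:Dini} holds, but \eqref{eq:FTC} fails for every locally integrable $V$, and even for every locally finite vector measure.

If $n\ge2$, one can arrange that $\rho\ge|x|^{1-n-s}$ on $B_1$ for some $s\in(0,1)$, and that \eqref{eq:S} with $p=q$ fails for all sufficiently large $p\le\infty$.
\end{teo}
\begin{proof}
By Young's inequality, \eqref{eq:FTC} implies \eqref{eq:S} for every $p=q$. It is thus enough to disprove one such inequality. We regard $m$ as a function of $r=|\xi|$. Taking the Fourier transform in \eqref{eq:D}, we have
\begin{equation}\label{eq:mJ}
m(r)=\int_0^\infty f(t)\,\mathcal J(rt)\,dt,\qquad\mathcal J(t)=\int_{\partial B_1}z_1\sin(2\pi tz_1)\,d\mathcal H^{n-1}(z).
\end{equation}
In particular, $|m(r)|\le2\pi r\|\rho\|_1$.

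\emph{Dimension $n=1$.} Let $T_k=2^{-k^2}$ and $\alpha_k=T_{k-1}/(kT_k^2)$, and put
\[
\bar\rho(t)=t\sum_{k\ge1}\alpha_k\chi_{(0,T_k)}(t).
\]
Then $\bar\rho(t)/t$ is decreasing, and $M(r)=\sum_k\alpha_k\min\{r,T_k\}^2$ is bounded. Moreover,
\[
\int_{T_{k+1}}^{T_k}\frac{dr}{M(r)}\le\int_0^\infty\frac{dr}{\alpha_kr^2+T_k/(k+1)}=\frac\pi2\sqrt{\frac{k(k+1)T_k}{T_{k-1}}},
\]
so \eqref{eq:Dini} holds. By \eqref{eq:mJ}, $m(r)=\sum_l\alpha_l(1-\cos2\pi T_lr)/(\pi r)$. At $r=1/T_k$ the terms with $l\le k$ vanish, and hence
\[
0\le m(1/T_k)\le\frac{2\pi}{T_k}\sum_{l>k}\frac{T_{l-1}}l\le\frac{4\pi}k .
\]
If \eqref{eq:S} held for $p=q=2$, then Lemma \ref{le:global} and Plancherel's theorem would give $|m(r)|\ge c>0$ for all large $r$. This is a contradiction.

\emph{Dimension $n\ge2$: the building block.} In terms of Bessel functions, $\mathcal J(t)=2\pi t^{1-n/2}J_{n/2}(2\pi t)$. By \cite[\S7.21]{Wa}, with $\vartheta=(n+1)\pi/4$ and some constant $c$,
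\[
\mathcal J(t)=2t^{-\frac{n-1}2}\cos(2\pi t-\vartheta)+c\,t^{-\frac{n+1}2}\sin(2\pi t-\vartheta)+O\big(t^{-\frac{n+3}2}\big),\qquad t\ge1 .
\]
For $-1<b<3/2$, the kernel $|x|^{b+1-n}\chi_{B_T}$ has symbol $T^bm_b(Tr)$, where $m_b(r)=r^{-b}\int_0^rt^{b-1}\mathcal J(t)\,dt$. The improper integral $c_b=\int_0^\infty t^{b-1}\mathcal J(t)\,dt$ converges. Integrating by parts in its tail, we obtain
\begin{equation}\label{eq:mb}
m_b(r)=c_br^{-b}+\pi^{-1}r^{-\frac{n+1}2}\sin(2\pi r-\vartheta)+O\big(r^{-\frac{n+3}2}\big),\qquad r\ge1 .
\end{equation}
For $0<s<1$, Lemma \ref{le:Levy} gives $m_{-s}(r)\approx r^s$ for large $r$, so $c_{-s}>0$.

\emph{The kernel.} Fix $b\in(1,3/2)$ with $a\le n-1-b$, and put $s=(b-1)/7$. Given a sequence $R_k$ with $R_1\ge8$ and $R_{k+1}\ge2R_k$, let
\[
\Lambda_k=R_k^{1/3},\qquad T_k=\Lambda_k/R_k,\qquad\eta_k=\Lambda_k^{\,b-\frac{n+1}2},
\]
and define
\[
\rho=|x|^{1-n-s}\chi_{B_1}+\sum_{k\ge1}R_k^b\,|x|^{b+1-n}\chi_{B_{T_k}} .
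\]
The $k$-th term has $L^1$ norm $\approx\Lambda_k^{b+1}/R_k\le R_k^{-1/6}$, so $\rho$ is a kernel. The function $t^{n-1-b}\bar\rho(t)$ is decreasing, and hence so is $t^a\bar\rho(t)$. Also $M(r)\gtrsim r^{1-s}$ on $(0,1)$, so \eqref{eq:Dini} holds.

We evaluate $m(R_kr)$ for $r\in[1/2,2]$. For the fractional term and the terms with index $l<k$, the oscillating and error parts of \eqref{eq:mb} add up to $O(R_k^{-(n+1)/2})$, with a constant depending only on $R_1,\dots,R_{k-1}$. The terms with $l>k$ contribute $O(R_k\sum_{l>k}R_l^{-1/6})$. Choosing the $R_k$ inductively large enough, both contributions are $o(\eta_k)$. Thus, uniformly in $r\in[1/2,2]$,
\[
m(R_kr)=G_k(r)+\eta_k\Big(\pi^{-1}r^{-\frac{n+1}2}\sin(2\pi\Lambda_kr-\vartheta)+o(1)\Big),
\]
where $G_k(r)=c_{-s}R_k^sr^s+c_br^{-b}\sum_{l\le k}(R_l/R_k)^b$. Note that $\eta_k\le1$ and that $R_k^{-s}G_k\to c_{-s}r^s$ in $C^\infty([1/2,2])$. So, for large $k$, $m(R_kr)$ is positive and
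\begin{equation}\label{eq:inv}
\frac1{m(R_kr)}=\frac1{G_k(r)}-\eta_kR_k^{-2s}\Big(\frac{r^{-2s-\frac{n+1}2}}{\pi c_{-s}^2}\sin(2\pi\Lambda_kr-\vartheta)+o(1)\Big).
\end{equation}

\emph{The test functions.} Define $u_k\in\Sc$ by
\[
\hat u_k(\xi)=R_k^{-n}\,\frac{\beta(\xi/R_k)\,e^{2\pi i\Lambda_k|\xi|/R_k}}{m(|\xi|)} .
\]
Writing $\beta$ also for its radial profile, we have
\[
u_k(0)=\sigma_{n-1}\int\frac{\beta(r)\,r^{n-1}e^{2\pi i\Lambda_kr}}{m(R_kr)}\,dr .
\]
We insert \eqref{eq:inv}. By repeated integration by parts, the term $1/G_k$ contributes less than any negative power of $\Lambda_k$. The product $e^{2\pi i\Lambda_kr}\sin(2\pi\Lambda_kr-\vartheta)$ is a constant of modulus $1/2$ plus a rapidly oscillating term. Therefore $|u_k(0)|\gtrsim\eta_kR_k^{-2s}$ for large $k$. By Bernstein's inequality,
\begin{equation}\label{eq:low}
\|u_k\|_p\gtrsim R_k^{-n/p}\,\eta_kR_k^{-2s}.
\end{equation}

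On the other hand, $D_\rho u_k=F_k(R_k\,\cdot)$, where $\hat F_k=i\beta\,e^{2\pi i\Lambda_k|\xi|}\xi/|\xi|$. Thus $\|F_k\|_2\ls1$ and
\[
|F_k(x)|=\Big|\int\beta(r)\,r^{n-1}e^{2\pi i\Lambda_kr}\mathcal J(r|x|)\,dr\Big|\ls\Lambda_k^{-\frac{n-1}2}.
\]
For $|x|\ge\Lambda_k/2$, the last bound follows from the decay of $\mathcal J$. For $|x|<\Lambda_k/2$, we insert the definition \eqref{eq:mJ} of $\mathcal J$ and integrate by parts in $r$. Hence, for $2\le p\le\infty$,
\[
\|D_\rho u_k\|_p\ls R_k^{-n/p}\,\Lambda_k^{-(n-1)(\frac12-\frac1p)} .
\]
Together with \eqref{eq:low}, this gives
\[
\frac{\|u_k\|_p}{\|D_\rho u_k\|_p}\gtrsim\Lambda_k^{\,b-1-6s-\frac{n-1}p}=\Lambda_k^{\,s-\frac{n-1}p}.
\]
The right-hand side tends to infinity when $p>(n-1)/s$. By Lemma \ref{le:global}, inequality \eqref{eq:S} fails for these $p=q$.
\end{proof}

Theorem \ref{th:sharp} identifies the exact exponent for the Fundamental Theorem of Calculus. For the Poincar\'e inequality with one fixed $p\in(1,\infty)$ a smaller exponent may suffice, and we do not determine it here.

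\appendix
\section{Two dyadic estimates}\label{se:app}

Both estimates are known, and we include their short proofs. The second is a case of Kolyada's embedding \cite{Ko}.

\begin{lem}\label{le:lac}
Let $1\le q<\infty$. If $\|g_j\|_\infty\le c_j$ and $\|g_j\|_1\le2^{-jn}c_j$ for $j\ge0$, then
\[
\Big\|\sum_j|g_j|\Big\|_q^q\le C_{n,q}\sum_j2^{-jn}c_j^q .
\]
\end{lem}
\begin{proof}
We omit the indices with $c_j=0$ and give the index $j$ the mass $2^{-jn}$. Put $(TF)_j=2^{jn}c_j^{-1}\int|g_j|F\,dx$. Then $|(TF)_j|\le\|F\|_\infty$ and $|(TF)_j|\le2^{jn}\|F\|_1$. The second bound shows that $T$ is of weak type $(1,1)$. By the Marcinkiewicz theorem, $T$ is of strong type $(q',q')$. Since $\int\sum_j|g_j|F\,dx=\sum_j2^{-jn}c_j(TF)_j$, the claim follows from H\"older's inequality and duality.
\end{proof}

\begin{lem}\label{le:Kol}
Let $n\ge2$ and $1<q<\infty$. Then, for $w\in C_c^\infty(\Rn)$,
\[
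\sum_{j\in\mathbb Z}2^{-jn/q'}\|\check\zeta_j*\nabla w\|_q\le C_{n,q}\|\nabla w\|_1 .
\]
\end{lem}
\begin{proof}
By the layer-cake and coarea formulas, it suffices to bound the sum by $CP$ when $w=\chi_E$ and $E$ is a bounded set of perimeter $P\in(0,\infty)$.

The function $\nabla\check\zeta_j*\chi_E$ has $L^1$ norm $\ls P$ and $L^\infty$ norm $\ls2^j$. Its $L^q$ norm is also at most $\|\nabla\check\zeta_j\|_q|E|$. So the $j$-th term of the sum is
\[
\ls\min\big\{P^{1/q}\,2^{-j(n-1)/q'},\ 2^j|E|\big\}.
\]
We use the first bound when $2^j\ge P^{-1/(n-1)}$ and the second otherwise. The sum is then $\ls P+|E|P^{-1/(n-1)}$, which is $\ls P$ by the isoperimetric inequality.
\end{proof}

\end{document}
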